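# Formality descends along separable extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Kaledin–Lunts base change theorem for formality to positive and mixed characteristic. Formality of DG algebras descends along a field extension if and only if the extension is separable. Over a complete noetherian local ring it descends along every faithfully flat map with geometrically reduced fibres, with no hypothesis on the DG algebra. A simply connected finite complex is formal over $\mathbb Z$ if and only if it is formal over every $\mathbb Z_p$. We also prove a semicontinuity theorem for formality in families, valid in every characteristic.

## 1. Introduction

Base rings are commutative, and $\otimes$ means $\otimes_R$. DG algebras are associative and $\mathbb Z$-graded. They may be taken all unital or all non-unital. A DG algebra $A$ is *formal* if a zigzag of quasi-isomorphisms joins it to $H(A)$.

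For a minimal $A_\infty$-algebra $E=(E,m_2,m_3,\dots)$, put $E(2)=(E,m_2,0,\dots)$. An *isotopy* is an $A_\infty$-morphism with $f_1=\mathrm{id}$. We call $E$ *formal* if it is isotopic to $E(2)$, and *$N$-formal* if it is isotopic to a structure with $m_3=\dots=m_{N+2}=0$. A DG algebra with projective cohomology is formal exactly when its minimal model is [Lu, Cor. 2.6 and 2.9].

### Previous results

Sullivan [Su] and Halperin–Stasheff [HS] proved that formality of commutative DG algebras of finite type descends along field extensions in characteristic zero.

Following Kaledin [Ka], Lunts treated minimal $A_\infty$-algebras $E$ that are finite projective over a $\mathbb Q$-algebra $R$. He proved that formality descends along faithfully flat maps [Lu, Prop. 6.2]. He also proved that the locus of formal fibres is stable under specialization, if $R$ is noetherian and the compactly supported Hochschild cohomology modules $HH^n_{R,c}(E(2))$ are projective [Lu, Prop. 6.4].

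The strongest descent theorem I know is Emprin's ([E1, §4.1], [E2]). It applies to algebras over operads and properads, under homotopy transfer and finite presentation hypotheses. It gives descent of formality over $\mathbb Q$-algebras, and descent of $N$-formality when $N!$ is invertible. Over $\mathbb F_p$ or $\mathbb Z_p$ this means $N<p$. Emprin also shows that faithfully flat descent of formality can fail in positive characteristic [E2, Prop. 3.21].

### New results

For associative DG algebras over fields we give a complete answer.

**Theorem A.** *For a field extension $K/k$, not necessarily algebraic, the following are equivalent.*

1. *$K/k$ is separable.*
2. *Every DG $k$-algebra $A$ with $A\otimes_kK$ formal is formal.*
3. *The same holds for all finite-dimensional $A$.*

Call $R\to S$ a **separable cover** if it is faithfully flat and one of the following holds:

- $R$ is a $\mathbb Q$-algebra;
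- $R$ is noetherian, and $S\otimes\kappa$ is geometrically reduced for every residue field $\kappa$ of $R$ of positive characteristic.

Examples are separable field extensions, smooth covers of noetherian rings, $\mathbb Z_p\to W(\overline{\mathbb F}_p)$, and $\mathbb Z\to\widehat{\mathbb Z}=\prod_p\mathbb Z_p$.

**Theorem B.** *Let $R\to S$ be a separable cover, and let $A$ be a DG $R$-algebra such that $A\otimes S$ is formal over $S$. Then $A$ is formal in each of the following cases.*

*(a) $R$ is a complete noetherian local ring, for example a field.*

*(b) $S$ is a finitely presented $R$-module.*

*(c) $\bigoplus_iH^i(A)$ is a finitely presented $R$-module, and $A$ is quasi-isomorphic to a semifree algebra with finitely many generators in each degree.*

*Moreover:*

*(d) Let $E$ be a minimal $A_\infty$-algebra, finite projective over $R$, and let $N\ge1$ be any integer. If $E\otimes S$ is $N$-formal, then so is $E$.*

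No integer needs to be invertible. In (a)–(c) the cohomology need not be flat, so there need be no minimal $A_\infty$-model. In (a) and (b) the algebra $A$ is arbitrary. For $\mathbb Q$-algebras, (d) together with [Lu, Prop. 5.8] recovers Lunts's theorem.

**Corollary C.** *Let $X$ be a simply connected finite CW complex. The unital DG algebra $C^*(X;\mathbb Z)$ is formal if and only if $C^*(X;\mathbb Z_p)$ is formal over $\mathbb Z_p$ for every prime $p$.*

Some hypothesis like (a)–(c) is needed. Proposition 5.3 gives a minimal $A_\infty$-algebra, free of finite rank over $\mathbb Z$, that is formal over $\widehat{\mathbb Z}$ and over every $\mathbb Z_{(p)}$, but not over $\mathbb Z$.

For families, let $R$ be noetherian and let $E$ be a finite projective minimal $A_\infty$-algebra, with geometric fibres $E_{\bar x}$ for $x\in\operatorname{Spec}R$. Let $\delta_N(x)$ be the dimension of the group of $N$-truncated self-isotopies of $E_{\bar x}(2)$, defined in §6. Put $\iota_N(x)=1$ if $E_{\bar x}$ is $N$-formal, and $\iota_N(x)=0$ otherwise.

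**Theorem D.** *Each function $\delta_N+\iota_N$ is upper semicontinuous. If all $\delta_N$ are locally constant, then $\{x: E_{\bar x}\text{ is formal}\}$ is closed. This applies in both of the following cases:*

*(i) $R$ is an algebra over a field $k$ and $E(2)$ is defined over $k$;*

*(ii) $R$ is flat over $\mathbb Z$ and all $HH^n_{R,c}(E(2))$ are projective.*

Closedness was asserted in characteristic zero in [Ka]. Case (ii) contains [Lu, Prop. 6.4].

### Method

As in Sullivan's proof, two trivializations of $A$ differ by a unipotent automorphism. In characteristic zero one studies such automorphisms through the exponential. We replace the exponential by a character of a quasi-shuffle algebra. Such a character turns an automorphism over $S$ into one over $R$ with a prescribed leading term (§3). Separability is what makes the characters exist (§2).

## 2. Characters of quasi-shuffle algebras

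Let $B$ be a commutative non-unital $R$-algebra. Its *quasi-shuffle algebra* [NR, Ho] is $Q(B)=\bigoplus_{r\ge0}B^{\otimes r}$, with product
$$[b_1|\cdots|b_r]\,[b'_1|\cdots|b'_s]=\sum[c_1|\cdots|c_m].\tag{1}$$
The sum is over all $m$ and all pairs of strictly increasing maps from $\{1,\dots,r\}$ and $\{1,\dots,s\}$ to $\{1,\dots,m\}$ whose images together cover the target. The letter $c_j$ is the product of the letters sent to $j$. With deconcatenation as coproduct, $Q(B)$ is a commutative bialgebra.

For a ring map $R\to S$ and $n\ge1$, put $Q^{(n)}=Q(h^nS[h])$, graded by the total power of $h$. Then
$$Q^{(n)}_0=R,\qquad Q^{(n)}_q=0\quad(0<q<n),\qquad Q^{(n)}_n=S.$$
The construction commutes with base change in $R$.

For an $R$-algebra $T$, a *$T$-valued $n$-transfer* is an $R$-algebra map $\chi:Q^{(n)}\to T$ with $\chi([h^n])=1$.

**Proposition 2.1.** *Let $R\to S$ be a separable cover. There is an $R$-algebra $T$ such that:*

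- *$T$-valued $n$-transfers exist for all $n$;*
- *every finite system of polynomial equations over $R$ that is solvable in $T$ is solvable in $R$.*

*In cases (a) and (b) of Theorem B one can take $T=R$.*

Fix $n$, and write $Q=Q^{(n)}$, $J=Q_{>0}$ and $I=J/J^2$. The next lemma is a relative of Hazewinkel's theorem that the quasi-symmetric functions form a polynomial ring over $\mathbb Z$ [Ha].

**Lemma 2.2.** *If $R$ is noetherian and $R\to S$ is a separable cover, then $I$ is flat and $\operatorname{Sym}^rI\to J^r/J^{r+1}$ is bijective for all $r$.*

*Proof.* **Step 1: $R$ is a field.** We may assume it is algebraically closed.

In characteristic $p$, the ring $B=h^nS[h]$ is reduced. The $p$-th power of a word is a sum over $p$-tuples of increasing maps as in (1). Cyclic permutation of a tuple does not change its term, and the only fixed tuple consists of identity maps. Hence
$$[b_1|\cdots|b_r]^p=[b_1^p|\cdots|b_r^p].$$
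The $p$-th powers of a basis of $B$ are linearly independent, since $B$ is reduced and $R$ is perfect. So Frobenius is injective on $Q$, and $Q$ is reduced.

In any characteristic, take a finite set of homogeneous words closed under passing to consecutive subwords. It generates a connected graded subbialgebra $Q'$, which is a Hopf algebra of finite type. This algebra is reduced, by the above in characteristic $p$ and by Cartier's theorem in characteristic zero. So $\operatorname{Spec}Q'$ is a smooth algebraic group. Regularity at the identity gives the asserted bijection for $Q'$. Since $Q$ is the filtered union of the $Q'$, the bijection holds for $Q$.

**Step 2: the general case.** We use the following fact. If a map $u:Y\to Z$ of flat $R$-modules is injective after tensoring with each residue field, then it is injective with flat cokernel. Indeed, $Y/\mathfrak pY$ embeds in $Y\otimes\kappa(\mathfrak p)$, so $u\otimes R/\mathfrak p$ is injective. Prime filtrations and filtered colimits then show that $u\otimes L$ is injective for every module $L$.

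We prove the lemma in degree $q$ by induction on $q$. For $r\ge2$, the module $(\operatorname{Sym}^rI)_q$ involves only $I_{<q}$, so it is flat. Consider
$$(\operatorname{Sym}^rI)_q\longrightarrow(Q/J^{r+1})_q .$$
Its cokernel is $(Q/J^r)_q$, and by Step 1 it is injective on every fibre. So if its target is flat, it is injective and $(Q/J^r)_q$ is flat. For $r\ge q$ the target is $Q_q$, which is flat because $S$ is. Descending induction down to $r=2$ gives all the bijections and the flatness of $I_q$. ∎

**Lemma 2.3.** *Keep these hypotheses. Let $T$ be an $R$-algebra, and let $\chi:Q_{<q}\to T$ be linear, unital, and multiplicative in total degrees less than $q$. Then $ab\mapsto\chi(a)\chi(b)$, for homogeneous $a,b\in J$ of total degree $q$, defines a linear map $(J^2)_q\to T$.*

*Proof.* Let $P$ be the graded algebra $\operatorname{Sym}(Q_1\oplus\dots\oplus Q_{q-1})$ modulo the relations $\langle a\rangle\langle b\rangle=\langle ab\rangle$ of degree less than $q$. Then $\chi$ defines an algebra map $P\to T$. It suffices to show that $P_q\to(J^2)_q$ is bijective.

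We have $P_+/P_+^2=I_{<q}$ and $P_q\subset P_+^2$. For $r\ge2$ consider
$$(\operatorname{Sym}^rI)_q\to(P_+^r/P_+^{r+1})_q\to(J^r/J^{r+1})_q.$$
The first map is surjective and the composite is bijective, so the second map is bijective. Both filtrations are finite in degree $q$, which proves the claim. ∎

*Proof of Proposition 2.1.* We first reduce to extending linear maps along inclusions $Y\subset Z$ with flat cokernel.

If $R$ is noetherian, construct $\chi$ degree by degree. In degree $n$, extend the unit map along $R\subset S=Q_n$. Its cokernel is flat by faithful flatness. In degree $q>n$, extend the map of Lemma 2.3 along $(J^2)_q\subset Q_q$. Its cokernel $I_q$ is flat by Lemma 2.2.

If $R$ is a $\mathbb Q$-algebra, only the first extension $\lambda:S\to T$ is needed. Put
$$\chi[s_1h^n|\cdots|s_rh^n]=\lambda(s_1)\cdots\lambda(s_r)/r!,$$
and let $\chi$ vanish on words containing a letter of degree greater than $n$. By (1), this is multiplicative.

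Now we solve the extension problems. In case (b), the cokernels are finitely presented and flat, so the inclusions split. In case (a), Matlis duality gives $R=\operatorname{Hom}(W,W)$, where $W$ is the injective hull of the residue field. Thus $\operatorname{Hom}(-,R)=\operatorname{Hom}(-\otimes W,W)$. Since $Y\otimes W\to Z\otimes W$ is injective, every map $Y\to R$ extends to $Z$. So $T=R$ works in both cases.

In general, let $\varphi:Y\to T'$ be a linear map to an $R$-algebra. Extending it to $Z$ means solving the linear system
$$X_{z+z'}=X_z+X_{z'},\qquad X_{az}=aX_z,\qquad X_y=\varphi(y)$$
for $z,z'\in Z$, $a\in R$ and $y\in Y$. The inclusion $Y\subset Z$ is pure, so each finite subsystem $\Sigma$ is solvable in $T'$.

Let $T''$ be $\prod_\Sigma T'$ modulo the ideal of families that vanish for all sufficiently large $\Sigma$. It is a $T'$-algebra in which the whole system is solvable. A finite polynomial system solvable in $T''$ is solvable in one of the factors $T'$.

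There are countably many extension problems, indexed by pairs $n\le q$. Solve them in order of increasing $q$, starting from $R$ and enlarging the algebra each time. The colimit is the required $T$. ∎

## 3. Descent of splittings

Let $M=\bigoplus_{i\ge0}M_i$ be any $R$-module graded by *weight*. A *filtered structure* $\mu$ on $M$ is a family of linear maps
$$\mu_\alpha=\sum_{j\ge0}\mu_{\alpha,j}:M^{\otimes a}\to M^{\otimes b},$$
where $\mu_{\alpha,j}$ is homogeneous of weight $w_\alpha-j$. The integers $a,b\ge0$ and $w_\alpha$ depend on $\alpha$ and are part of the data. Put $\mu^0=(\mu_{\alpha,0})_\alpha$.

For an $R$-algebra $T$, let $\Gamma_n(T)$ be the group of $T$-linear automorphisms
$$g=1+g_n+g_{n+1}+\cdots$$
of $M\otimes T$, where $g_j$ lowers weight by $j$. It acts on filtered structures by $g\cdot\mu_\alpha=g^{\otimes b}\mu_\alpha(g^{-1})^{\otimes a}$.

For $1\le N\le\infty$, write $\mu\equiv_N\mu'$ if all components with $j\le N$ agree. The action respects this relation. We say that $\mu$ is *$N$-split over $T$* if $f\cdot\mu\equiv_N\mu^0$ for some $f\in\Gamma_1(T)$. *Split* means $\infty$-split.

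The next lemma is the main step. A related base change theorem, for Hasse–Schmidt derivations of finitely generated commutative algebras, is due to Tirado Hernández [TH].

**Lemma 3.1.** *Let $R\to S$ be a ring map, $\chi:Q^{(n)}\to R$ an $R$-algebra map, and $\lambda:S\to R$ its restriction to degree $n$. Suppose $g\in\Gamma_n(S)$ satisfies $g\cdot\mu^0\equiv_N\mu^0$. Then there is $u\in\Gamma_n(R)$ with*
$$u\cdot\mu^0\equiv_N\mu^0,\qquad u_n=(1\otimes\lambda)\circ g_n|_M.$$

*Proof.* Put $B=h^nS[h]$. For $j\ge n$, let $g_{a,j}:M^{\otimes a}\to M^{\otimes a}\otimes S$ be the component of $g^{\otimes a}$ that lowers weight by $j$. Set
$$\theta_a=\sum_{j\ge n}g_{a,j}h^j:M^{\otimes a}\to M^{\otimes a}\otimes B.$$
Applying $\theta_a$ repeatedly to the factor $M^{\otimes a}$ gives iterates $\theta_a^{(r)}:M^{\otimes a}\to M^{\otimes a}\otimes B^{\otimes r}$. Put
$$\Theta_a=\sum_{r\ge0}\theta_a^{(r)}:M^{\otimes a}\to M^{\otimes a}\otimes Q^{(n)}.$$
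The component of $\Theta_a$ in $Q^{(n)}_j$ lowers weight by exactly $j$. In particular, the sum is finite on each element.

Since $g^{\otimes(a+b)}=g^{\otimes a}\otimes g^{\otimes b}$, we have
$$\theta_{a+b}(m\otimes m')=\theta_a(m)\otimes m'+m\otimes\theta_b(m')+\theta_a(m)\theta_b(m').$$
In the last term the module factors are tensored and the coefficients in $B$ are multiplied. So in an iterate of $\theta_{a+b}$, each step acts on the left factor, the right factor, or both. These choices are exactly the pairs of increasing maps in (1). Hence
$$\Theta_{a+b}(m\otimes m')=\Theta_a(m)\Theta_b(m'),$$
with coefficients multiplied in $Q^{(n)}$.

Define $u=(1\otimes\chi)\Theta_1$. It lies in $\Gamma_n(R)$ and has the stated leading term. Since $\chi$ is multiplicative, $u^{\otimes a}=(1\otimes\chi)\Theta_a$ for all $a\ge0$.

Each $\mu_{\alpha,0}$ is homogeneous, so the hypothesis says that it intertwines $g_{a,j}$ and $g_{b,j}$ for $j\le N$. It therefore intertwines the components of $\Theta_a$ and $\Theta_b$ of degree at most $N$. Applying $\chi$ gives $u\cdot\mu^0\equiv_N\mu^0$. ∎

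**Theorem 3.2.** *Suppose $R\to S$ has $T$-valued $n$-transfers for all $n$, and let $1\le N\le\infty$. A filtered structure that is $N$-split over $S$ is $N$-split over $T$.*

*Proof.* Replacing $R\to S$ by $T\to T\otimes S$, we may assume $T=R$. We construct $\gamma^{(n)}\in\Gamma_1(R)$ and $f^{(n)}\in\Gamma_n(S)$ such that
$$f^{(n)}\cdot(\gamma^{(n)}\cdot\mu)\equiv_N\mu^0,\qquad\gamma^{(n+1)}\in\Gamma_n(R)\,\gamma^{(n)}.$$
The hypothesis gives $f^{(1)}$, with $\gamma^{(1)}=1$.

Suppose $f=f^{(n)}$ and $\gamma^{(n)}$ are given. Let $f',f''\in\Gamma_n(S\otimes S)$ be the images of $f$ under $s\mapsto s\otimes1$ and $s\mapsto1\otimes s$. Because $\gamma^{(n)}\cdot\mu$ is defined over $R$, the element $g=f'(f'')^{-1}$ satisfies $g\cdot\mu^0\equiv_N\mu^0$. Its leading term is $g_n=f'_n-f''_n$.

Let $\chi$ be an $n$-transfer and $\lambda:S\to R$ its restriction to degree $n$, so that $\lambda(1)=1$. Apply Lemma 3.1 to the ring map $S\to S\otimes S$, $s\mapsto s\otimes1$, and the character $1\otimes\chi$. We obtain $u\in\Gamma_n(S)$ with $u\cdot\mu^0\equiv_N\mu^0$ and
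$$u_n=f_n-\beta,\qquad\text{where }\beta=(1\otimes\lambda)f_n|_M\in\operatorname{End}_R(M).$$
Put
$$\gamma^{(n+1)}=(1+\beta)\gamma^{(n)},\qquad f^{(n+1)}=u^{-1}f(1+\beta)^{-1}.$$
The $n$-th component of $f^{(n+1)}$ is $-u_n+f_n-\beta=0$. This completes the induction step.

On each $M_i$ the sequence $\gamma^{(n)}$ is eventually constant, so it has a limit $\gamma\in\Gamma_1(R)$. For finite $j\le N$ and $n>j$ we have $\gamma\cdot\mu\equiv_j\gamma^{(n)}\cdot\mu\equiv_j\mu^0$ over $S$. The same holds over $R$, because $R\to S$ has a linear retraction. ∎

## 4. Proofs of Theorem B and Corollary C

DG $R$-algebras form a model category in which all objects are fibrant and semifree algebras are cofibrant [Hi, SS]. Thus a semifree algebra that is quasi-isomorphic to $A'$ admits a direct quasi-isomorphism to $A'$.

We use the filtered models of Halperin and Stasheff [HS]. We include proofs, because we need them over any ring and for arbitrary cohomology.

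**Lemma 4.1.** *Let $A$ be a DG $R$-algebra with cohomology $H$. There exist:*

- *a free algebra $F=R\langle V_0\oplus V_1\oplus\cdots\rangle$ on free graded modules $V_i$ of weight $i$;*
- *a differential $D$ on $F$, with $D=d+(\text{terms lowering weight by at least }2)$, where $d$ lowers weight by $1$;*
- *quasi-isomorphisms $\pi:(F,D)\to A$ and $\varepsilon:(F,d)\to H$, with $\varepsilon(F_{>0})=0$ and $\varepsilon(y)=[\pi y]$ for $y\in F_0$.*

*Proof.* Map a free graded module $V_0$ to the cocycles of $A$ so that it surjects onto $H$, and put $DV_0=0$. Suppose generators of weight at most $i$ have been constructed so that
$$F_i\xrightarrow{d}\cdots\xrightarrow{d}F_0\xrightarrow{\varepsilon}H\to0$$
is exact. Then the following holds.

$(*)$ *If $j<i$, $y\in F_{\le j}$, $Dy=0$ and $[\pi y]=0$, then $y\in D(F_{\le j+1})$.*

Indeed, the weight $j$ component of $y$ is killed by $d$, or by $\varepsilon$ if $j=0$. So it equals $dw$ for some $w\in F_{j+1}$. Subtract $Dw$ and use induction on $j$.

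Let $z$ run through homogeneous generators of the kernel of $d$ on $F_i$, or of $\varepsilon$ if $i=0$. Since $Dz\in F_{\le i-2}$, statement $(*)$ gives $w\in F_{\le i-1}$ with $Dz=Dw$. We can arrange that $[\pi(z-w)]=0$: this is automatic if $i=0$, and otherwise we alter $w$ by an element of $F_0$. Adjoin a generator $v$ of weight $i+1$ with $Dv=z-w$, and let $\pi v$ be a primitive of $\pi(z-w)$. This extends the exact sequence by one step.

In the limit, $\varepsilon$ is a quasi-isomorphism. The map $H(\pi)$ is surjective by the choice of $V_0$, and injective by $(*)$. ∎

The algebra $(F,D)$ is semifree. Let $\mu$ be the filtered structure on $F$ consisting of $D$, with $w_\alpha=-1$, and of the following maps with $w_\alpha=0$: the product, the unit if present, and the projections onto the cohomological degrees. A splitting of $\mu$ over $T$ is then a graded algebra automorphism $\varphi\in\Gamma_1(T)$ with $\varphi D=d\varphi$.

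**Lemma 4.2.** *For a flat $R$-algebra $S$, the algebra $A\otimes S$ is formal if and only if $\mu$ is split over $S$.*

*Proof.* The properties in Lemma 4.1 survive flat base change, so assume $S=R$. A splitting gives $A\leftarrow(F,D)\cong(F,d)\to H$, so $A$ is formal.

Conversely, if $A$ is formal there is a quasi-isomorphism $\psi:(F,D)\to H$. After composing with an automorphism of $H$, we may assume $\psi=\varepsilon$ on $F_0$. We construct an algebra map $\varphi\in\Gamma_1(R)$ with $\varphi D=d\varphi$ and $\varepsilon\varphi=\psi$, starting with the identity on $F_0$.

Suppose $\varphi$ is defined on $V_{<i}$, and let $v$ be a basis element of $V_i$. The element $y=\varphi(Dv)-dv$ lies in $F_{\le i-2}$. It satisfies $dy=0$ and $\varepsilon y=\psi(Dv)=0$. So $y=dw$ with $w\in F_{\le i-1}$. Alter $w$ by an element of $F_0$ so that $\varepsilon(w)=\psi(v)$, and put $\varphi(v)=v+w$. ∎

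**Proof of Theorem B.** Parts (a) and (b) follow from Lemma 4.2, Proposition 2.1 with $T=R$, and Theorem 3.2.

**(c)** Let $P$ be the given semifree model. Fix a quasi-isomorphism $P\to(F,D)$, and use it to identify $H(P)$ with $H$. For an $R$-algebra $T$, consider the statement

$(\dagger_T)$ *There is a DG $R$-algebra map $P\to H\otimes T$ inducing $\xi\mapsto\xi\otimes1$ on cohomology.*

This is equivalent to the solvability in $T$ of a fixed finite polynomial system over $R$. Indeed, $H$ is bounded, so only finitely many generators of $P$ can have nonzero image, and only finitely many of their differentials impose a condition. The condition on cohomology can be checked on finitely many module generators of $H$. A finite presentation of $H$ turns each equality in $H\otimes T$ into finitely many equations with auxiliary unknowns.

Take $T$ as in Proposition 2.1. By Lemma 4.2 and Theorem 3.2, there is a splitting $\varphi$ over $T$. The composite
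$$P\to(F\otimes T,D)\xrightarrow{\varphi}(F\otimes T,d)\xrightarrow{\varepsilon\otimes1}H\otimes T$$
proves $(\dagger_T)$, because every class of $H$ is represented in $F_0$, where $\varphi$ is the identity. Hence $(\dagger_R)$ holds, and $A$ is formal.

**(d)** Let $M=\bigoplus_{i\ge1}E[1]^{\otimes i}$ be the bar construction, weighted by word length. Give it the filtered structure consisting of the coproduct, the degree projections and the codifferential. The $j$-th component of the codifferential corresponds to $m_{j+2}$.

If an element of $\Gamma_1(T)$ preserves the coproduct and the degrees up to $\equiv_N$, then its components of order at most $N$ are those of the isotopy with the same first $N+1$ Taylor coefficients. So the structure is $N$-split over $T$ exactly when $E\otimes T$ is $N$-formal.

As $E$ is finite projective, $N$-formality of $E\otimes T$ is the solvability in $T$ of a finite polynomial system in the Taylor coefficients $f_2,\dots,f_{N+1}$. Now apply Proposition 2.1 and Theorem 3.2. ∎

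**Proof of Corollary C.** Put $A=C^*(X;\mathbb Z)$. Since $X$ is finite, $A\otimes\mathbb Z_p\to C^*(X;\mathbb Z_p)$ is a quasi-isomorphism. This gives the "only if" direction.

We recall why $A$ satisfies (c). Let $P\to A$ be a map from a semifree algebra on finitely many generators, all of degree at least $2$. Suppose its cone $C$ has $H^{<n}(C)=0$ and $H^n(C)$ torsion-free. This holds for $P=\mathbb Z$ and $n=2$.

Choose a complex $W$ of finitely generated free groups in degrees $n$ and $n+1$, with a map $W\to C$ that is bijective on $H^n$ and identifies $H^{n+1}(W)$ with the torsion of $H^{n+1}(C)$. This map extends the differential and the map to $A$ over $P\oplus W$, and hence over $P'=P\langle W\rangle$.

The cone of $P\oplus W\to A$ has $H^{\le n}=0$ and torsion-free $H^{n+1}$. The complex $P'/(P\oplus W)$ consists of free groups in degrees at least $n+2$. So the cone of $P'\to A$ has the same two properties. Iterating gives a semifree model with finitely many generators in each degree.

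If every $A\otimes\mathbb Z_p$ is formal, the system $(\dagger)$ for this model is solvable in every $\mathbb Z_p$. It is then solvable in $\widehat{\mathbb Z}$, so $A\otimes\widehat{\mathbb Z}$ is formal. The map $\mathbb Z\to\widehat{\mathbb Z}$ is faithfully flat with fibre $\mathbb F_p$ at $p$, so Theorem B(c) applies. ∎

## 5. Sharpness, and the proof of Theorem A

We use the standard Koszul-dual description of $A_\infty$-algebras by generators and relations; compare [PQ].

Let $X$ be a finite set of generators of even non-negative homological degrees. Let $r_1,\dots,r_s\in R\langle\langle X\rangle\rangle$ be homogeneous for this degree and of order at least $2$. Write $r_j^0$ for their quadratic parts. Completions are taken with respect to word length, in each degree separately.

The algebra $L=R\langle\langle X,\rho_1,\dots,\rho_s\rangle\rangle$, with $\partial X=0$ and $\partial\rho_j=r_j$, is dual to the bar construction of a minimal $A_\infty$-algebra $E$. This $E$ is free of finite rank, with basis elements in degrees $|z|+1$ for $z\in X$ and $|r_j|+2$. The algebra $E(2)$ corresponds to the differential $\partial^0\rho_j=r_j^0$.

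Let $C$ be the quotient of $R\langle\langle X\rangle\rangle$ by the closed ideal generated by the $r_j^0$, and let $\mathfrak n$ be its augmentation ideal.

**Lemma 5.1.** *$E$ is formal if and only if there are elements $\tilde z\in z+\mathfrak n^2$ of $C$, of degree $|z|$, for $z\in X$, that satisfy all the relations $r_j$.*

*Proof.* Formality means that there is a continuous graded automorphism $\varphi$ of $L$, with linear part the identity, such that $\varphi\partial=\partial^0\varphi$. The projection $L\to C$ that kills the $\rho_j$ also kills the image of $\partial^0$. So the images of the $\varphi(z)$ satisfy the relations.

Conversely, lift each $\tilde z$ to an element $\varphi(z)\in R\langle\langle X\rangle\rangle$ of the same degree. Then $\varphi(r_j)-r_j^0$ has order at least $3$ and lies in the closed ideal generated by the $r^0_l$. So it is a convergent sum $\sum a\,r_l^0\,b$ in which $a$ or $b$ has positive length. Put $\varphi(\rho_j)=\rho_j+\sum a\rho_lb$. ∎

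**Proposition 5.2.** *Let $R$ be an $\mathbb F_p$-algebra and let $a_1,\dots,a_r,b\in R$. There is a minimal $A_\infty$-algebra $E$, free of finite rank and concentrated in degrees at least $3$, such that for every $R$-algebra $T$,*
$$E\otimes T\text{ is formal}\iff b=\sum_ia_ic_i^p\ \text{ for some }c_i\in T.$$
*The algebra $E(2)$ does not depend on $b$.*

*Proof.* Take generators $y$ of degree $2$ and $x_1,\dots,x_r$ of degree $4$. For each commutative monomial $\alpha$ of length $p-1$ in these variables, add a generator $e_\alpha$ of degree $|\alpha|+2$. Put $\omega=y^{p-1}$. With $z,z'$ ranging over distinct elements of $\{y,x_1,\dots,x_r\}$, take the relations
$$zz'-z'z,\qquad ze_\alpha-z'e_\beta\quad(z\alpha=z'\beta),\qquad\sum_ia_ix_ie_{x_i^{p-1}}-b\,y^{p+1}e_\omega.$$
They are homogeneous, and the last has degree $4p+2$. We apply Lemma 5.1 over $T$.

*Suppose $b=\sum a_ic_i^p$.* Let $\mathfrak m=(x_1,\dots,x_r,y)\subset T[x,y]$. There is a left $T[x,y]$-linear map $\eta:\mathfrak m^{p-1}\to C$ with $\eta(\alpha)=e_\alpha$. It is well defined because any two divisors of length $p-1$ of a monomial are linked by exchanging one variable at a time. The quadratic part of the last relation says that $\eta(\sum a_ix_i^p)=0$.

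Let $\sigma$ be the substitution $x_i\mapsto x_i+c_iy^2$, $y\mapsto y$. Put $\tilde z=\sigma(z)$ and $\tilde e_\alpha=\eta(\sigma\alpha)$. The first two families of relations hold, since $\tilde z\tilde e_\alpha=\eta(\sigma(z\alpha))$. The last relation evaluates to
$$\eta\Big(\sum a_i(x_i+c_iy^2)^p-by^{2p}\Big)=\eta\Big(\sum a_ix_i^p\Big)=0.$$

*Suppose $E\otimes T$ is formal.* Take elements as in Lemma 5.1. For degree reasons, $\tilde y=y$ and $\tilde x_i=x_i+c_iy^2$ with $c_i\in T$.

There is an algebra map $C\to T[y,\tau]$ that sends $y$ to $y$, sends $e_\omega$ to $\tau$, and kills the other generators. Let $\tau_\alpha$ be the image of $\tilde e_\alpha$. The second family of relations gives
$$y\,\tau_{x_i\alpha'}=c_iy^2\,\tau_{y\alpha'}$$
for every monomial $\alpha'$ of length $p-2$. Hence $\tau_{x_i^{p-1}}=(c_iy)^{p-1}\tau_\omega$. The last relation becomes
$$\Big(\sum a_ic_i^p-b\Big)y^{p+1}\tau_\omega=0.$$
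Since $\tau_\omega$ is $\tau$ plus terms of order at least $2$, the coefficient of $y^{p+1}\tau$ gives $b=\sum a_ic_i^p$. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is Theorem B(a), and (2)⇒(3) is trivial.

Suppose $K/k$ is not separable, and let $p$ be the characteristic. By Mac Lane's criterion, $K^p$ and $k$ are not linearly disjoint over $k^p$. So there are $a_1,\dots,a_r,b\in k$, linearly independent over $k^p$, with $b\in\sum a_iK^p$. The algebra $E$ of Proposition 5.2 is then formal over $K$ but not over $k$.

The cobar construction $A'$ of the bar construction of $E$ is a semifree non-unital DG algebra with minimal model $E$. It lies in degrees at least $3$ and is finite-dimensional in each degree. Let $q$ be the top degree of $E$. The sum of $A'^{>q}$ and a complement to the cocycles in $A'^q$ is an acyclic DG ideal. The quotient is finite-dimensional and violates (3).

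In the unital setting, adjoin a unit. This does not affect formality, since a quasi-isomorphism $k\oplus A'\to k\oplus E(2)$ restricts to positive degrees. ∎

**Proposition 5.3.** *There is a minimal $A_\infty$-algebra $E$, free of finite rank over $\mathbb Z$, that is not formal but becomes formal over $\widehat{\mathbb Z}$ and over every $\mathbb Z_{(p)}$. It is $N$-formal for every $N$.*

*Proof.* Let $a(y)\in1+y\mathbb Z[[y]]$, to be chosen below. Take generators $y,t,w,u,v,s',s$ of degrees $0,12,14,16,18,20,22$. Take the relations
$$zy-yz\quad(z=t,w,u,v),\qquad zy-2yz\quad(z=s,s'),$$
$$st-ts,\qquad sw-ws,\qquad ts-ws',\qquad vw-u^2,\qquad su-a(y)vs'.$$

For a torsion-free ring $T$, we claim that $E\otimes T$ is formal if and only if
$$f(2y)=a(y)f(y)^2\quad\text{for some }f\in1+yT[[y]].\tag{2}$$
Given such an $f$, apply Lemma 5.1 with $\tilde u=f(y)u$, $\tilde v=f(y)^2v$, and the other generators unchanged.

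Conversely, take elements as in Lemma 5.1. The degrees and the first line of relations force $\tilde y=\phi(y)\in y+y^2T[[y]]$, and $\tilde z=f_z(y)z$ with $f_z(0)=1$ for $z\ne y$. Map $C$ to the skew polynomial ring $T[[y]][\sigma]$, where $\sigma g(y)=g(2y)\sigma$, by sending $s,s'$ to $\sigma$ and $t,w,u,v$ to $1$. The relations give, in turn:

- $\phi(2y)=2\phi(y)$, so $\phi=y$;
- $f_t(2y)=f_t(y)$ and $f_w(2y)=f_w(y)$, so $f_t=f_w=1$;
- $f_s=f_{s'}$ and $f_v=f_u^2$;
- equation (2) for $f=f_u$.

This proves the claim.

Write $yf'/f=\sum_{n\ge1}\gamma_ny^n$. Let $T$ be $\mathbb Z$, $\mathbb Z_{(p)}$ or $\widehat{\mathbb Z}$. Dwork's lemma [He, Lemma 1.1] says that $f\mapsto(\gamma_n)$ is a bijection from $1+yT[[y]]$ onto the sequences in $T$ with
$$\gamma_n\equiv\gamma_{n/\ell}\pmod{\ell^{v_\ell(n)}T}\quad\text{for all primes }\ell\mid n.\tag{3}$$

Choose $\gamma_1\in\widehat{\mathbb Z}$ whose image in the uncountable ring $\prod_\ell\mathbb F_\ell$ is not the image of an integer. By the Chinese remainder theorem, choose successively *integers* $\gamma_2,\gamma_3,\dots$ satisfying (3). Let $f$ be the corresponding series over $\widehat{\mathbb Z}$, and set $a=f(2y)/f(y)^2$.

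The coefficients of $ya'/a$ are $(2^n-2)\gamma_n$. They are all integers, since the factor vanishes for $n=1$. So $a$ has coefficients in $\mathbb Q\cap\widehat{\mathbb Z}=\mathbb Z$.

For this $a$, a solution of (2) over $T$ must have the chosen $\gamma_n$ for all $n\ge2$. So solutions correspond to elements $\gamma_1'\in T$ with $\gamma'_1\equiv\gamma_\ell\pmod{\ell T}$ for every prime $\ell$. Such an element exists in $\widehat{\mathbb Z}$ and in each $\mathbb Z_{(p)}$. By the choice of $\gamma_1$, none exists in $\mathbb Z$.

The last assertion follows from Theorem B(d). ∎

The cobar construction of the bar construction of $E$ is a DG algebra with the same behaviour. So the list (a)–(c) cannot simply be omitted from Theorem B. The example also shows that [Lu, Prop. 5.8], which deduces formality from $N$-formality for all $N$, fails over $\mathbb Z$.

## 6. Families

Let $G_N$ be the group scheme over $R$ of truncated isotopies $(\mathrm{id},f_2,\dots,f_{N+1})$ of the graded module $E$. As a scheme it is a vector bundle. It acts on tuples of operations $(m_2,\dots,m_{N+2})$. Let $U_N$ be the stabilizer of $(m_2,0,\dots,0)$, and put $\delta_N(x)=\dim U_{N,\bar x}$. This number depends only on the associative algebra $E_{\bar x}(2)$.

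**Proof of Theorem D.** Using Kaledin's deformation to the normal cone, define the closed subscheme
$$Z=\{(h,f): f\cdot(m_2,hm_3,\dots,h^Nm_{N+2})=(m_2,0,\dots,0)\}\subset\mathbb A^1\times G_N.$$
It is stable under the $\mathbb G_m$-action that gives $h$ weight $1$ and $f_i$ weight $i-1$. These weights are positive, so every irreducible component of $Z_{\bar x}$ contains $(0,\mathrm{id})$. Chevalley's theorem [EGA, 13.1.3], applied along this section, shows that $\dim Z_{\bar x}$ is upper semicontinuous.

The part of $Z_{\bar x}$ with $h=0$ is $U_{N,\bar x}$. The part with $h\ne0$ is $\mathbb G_m\times Y_N$, where $Y_N$ is the slice $h=1$. This slice is a coset of $U_{N,\bar x}$ if $E_{\bar x}$ is $N$-formal, and is empty otherwise. Hence
$$\dim Z_{\bar x}=\delta_N(x)+\iota_N(x),$$
which proves the first assertion. If $\delta_N$ is locally constant, it follows that $\{\iota_N=1\}$ is closed.

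Next, $E_{\bar x}$ is formal whenever all $Y_N$ are nonempty. Indeed, for $N'\ge N$ the image of $Y_{N'}$ in $Y_N$ is a coset of the image of an algebraic group homomorphism, so it is closed. These images decrease and therefore stabilize. By the Mittag-Leffler argument, the sets of points of the $Y_N$ have nonempty inverse limit. An element of this limit is an isotopy to $E_{\bar x}(2)$. The formal locus is thus $\bigcap_N\{\iota_N=1\}$, which proves the second assertion.

In case (i), each $\delta_N$ is constant.

In case (ii), the tangent space of $U_{N,\bar x}$ at the identity consists of the tuples $(f_2,\dots,f_{N+1})$ of Hochschild cocycles of $E_{\bar x}(2)$. By [Lu, Lemma 3.7 and the proof of Prop. 3.6], the Hochschild complexes of $E(2)$ in each internal degree are split complexes of finite projective modules. So the dimension $t_N(x)$ of this tangent space is locally constant.

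Let $\eta$ be the generic point of an irreducible component through $x$. It has characteristic zero, so $U_{N,\bar\eta}$ is smooth. The function $\delta_N$ is upper semicontinuous, by the first assertion applied to $E(2)$. Thus
$$t_N(\eta)=\delta_N(\eta)\le\delta_N(x)\le t_N(x)=t_N(\eta).$$
So $\delta_N=t_N$ is locally constant. ∎

By Theorem A, formality of a fibre agrees with formality of the geometric fibre at every point with perfect residue field. At other points, geometric fibres are necessary. For example, apply Proposition 5.2 with $R=\overline{\mathbb F}_p[b]$, $r=1$ and $a_1=1$. Then $E(2)$ is constant and all closed fibres are formal, but the generic fibre is not.
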